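# A short proof of Petersen's theorem on wave equations with data on a compact Cauchy horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petersen proved that a linear wave equation which can be solved to infinite order at a compact Cauchy horizon with constant non-zero surface gravity has a unique solution with that expansion on the globally hyperbolic region. We give a short proof. It uses one first-order energy inequality, obtained from a single application of the divergence theorem. The horizon need not be totally geodesic, and the surface gravity need only be nowhere zero.

## 1. Introduction

Metrics have signature $(-,+,\dots,+)$ and the dimension is at least $2$. A *wave operator* on a real or complex vector bundle $F$ with connection $\nabla$ is an operator
$$P=-\nabla^a\nabla_a+(\text{a differential operator of order at most }1).$$
On a manifold with boundary, all metrics, coefficients and sections are smooth up to the boundary.

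The following is the main theorem of [P1].

**Theorem 1** (Petersen [P1, Thm. 1.6]). *Let $\Sigma$ be a closed acausal topological hypersurface in a spacetime $(M,g)$, and let $H$ be its past or future Cauchy horizon. Assume that $H$ is non-empty, smooth, compact and totally geodesic. Assume that it has a nowhere vanishing null tangent field $V$ with $\nabla_VV=\kappa V$ for a constant $\kappa\ne0$. Put $X=H\sqcup D(\Sigma)$.*

*Let $P$ be a wave operator on $F$, and let $f,w^0,w^1,\ldots\in C^\infty(X,F)$ satisfy*
$$\nabla^k(Pw^N-f)|_H=0,\qquad \nabla^k(w^N-w^{N+1})|_H=0\qquad\text{for all }k\le N.$$
*Then there is a unique $u\in C^\infty(X,F)$ with $Pu=f$ and $\nabla^ku|_H=\nabla^kw^N|_H$ for all $k\le N$.*

It is understood, as it is tacitly in [P1], that every component of $X$ meets $H$. This is automatic if $\Sigma$ is connected. A component not meeting $H$ would carry no data, so existence there would be the ordinary Cauchy problem and uniqueness could not hold.

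### Previous work

Friedrich, Rácz and Wald [FRW] treated horizons with closed generators and data invariant along them. Theorem 1 removes these restrictions, and it is the analytic input to the construction of Killing fields by Petersen and Rácz [PR]. Under the dominant energy condition, Petersen [P2] later proved uniqueness on both sides of $H$ by a Carleman estimate. That argument does not address existence.

The only proof of Theorem 1 that I know is the one in [P1]. It has three stages:

1. It constructs a null geodesic gauge and a splitting of $TH$, using that $H$ is totally geodesic.
2. It estimates a five-term degenerate energy at every Sobolev order. This requires commuting powers of an auxiliary Laplacian with singular weights.
3. It extracts solutions of finite regularity by compactness, shows that they agree, and recovers the transversal derivatives at $H$ from the equation.

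### What is new

Call a section *flat* if it vanishes on the boundary together with all its derivatives. We deduce Theorem 1 from the following statement.

**Theorem 2.** *Let $(X,g)$ be a connected time-oriented Lorentzian manifold with non-empty compact boundary $H$. Assume:*

* **(H1)** *The interior $X^\circ$ is globally hyperbolic.*
* **(H2)** *$H$ is null, and future-directed timelike vectors along $H$ point into $X$.*
* **(H3)** *$H$ has a nowhere vanishing null tangent field $V$ with $\nabla_VV=\kappa V$, where the function $\kappa$ has no zeros.*

*Then every wave operator on a vector bundle over $X$ maps the flat sections bijectively onto the flat sections.*

The hypotheses are weaker than in Theorem 1, but the main contribution is the proof. It replaces the three stages above by three observations.

1. **No gauge is needed.** For a suitable boundary defining function $t$, the quantity $-g(dt,dt)$ is comparable to $t$. This is all the geometry that enters the estimate.
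2. **The ordinary energy suffices.** Take any timelike field that is smooth up to $H$. Its energy flux through the level sets of $t$ is at least a constant times $t$ times its energy density. A weight $t^{-\lambda}$ therefore absorbs every error term, and none of these terms has to be computed.
3. **One derivative suffices.** The pair $(u,\nabla u)$ again solves a wave equation with smooth coefficients. So the first-order estimate, being valid on all bundles, controls all derivatives, including the transversal ones. A single sequence of approximate solutions then converges in $C^\infty$ up to $H$.

The individual devices have precedents. Large powers of a boundary defining function are used as weights for de Sitter-type operators by Vasy [V] and, in an elementary uniqueness proof, by Zworski [Z, §3.2]. Multipliers that stay timelike at a horizon are familiar from the red-shift estimate of Dafermos and Rodnianski [DR]. Rendall [R] reduced characteristic problems to flat sources by Borel's lemma. Approximation by solutions that start ever closer to the boundary is used in [P1] and in Fuchsian theory [ABIL]. Differentiating an equation to obtain a larger system of the same type is classical.

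### Standard facts used

We use the divergence theorem, Borel's lemma, the Sobolev embedding theorem on a compact manifold with boundary, and three textbook facts.

* **(F1)** Let $S$ be a smooth spacelike Cauchy hypersurface of a globally hyperbolic spacetime. For smooth $f$ and smooth Cauchy data on $S$, the wave equation $Pu=f$ has a unique smooth solution. See [BGP, Thm. 3.2.11], and [G] for the version without support conditions.
* **(F2)** In a globally hyperbolic spacetime, no future- or past-inextendible causal curve is contained in a compact set [O, Lemma 14.13].
* **(F3)** Let $S$ be a closed acausal topological hypersurface. Then $D(S)=D^+(S)\cup D^-(S)$ is open and globally hyperbolic. The horizon $H^+(S)=\overline{D^+(S)}\setminus D^+(S)$ lies in $I^+(S)$, and from each of its points starts a past-inextendible null geodesic contained in $H^+(S)$. The time-reversed statements hold for $H^-(S)$ [O, Lemma 14.43, Prop. 14.53].

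Sections 2–4 prove Theorem 2, and Section 5 deduces Theorem 1.

## 2. A boundary defining function

Fix a future-directed unit timelike vector field $T$ on $X$. After changing the sign of $V$ on some components of $H$, we may assume that $V$ is future-directed.

Choose a smooth function $t\ge0$ on $X$ such that $t^{-1}(0)=H$, $dt\neq0$ on $H$, and $t=1$ outside a compact collar of $H$. Put
$$Z=-\operatorname{grad}t .$$
Along $H$ the field $Z$ is normal to $H$, hence a multiple of $V$. The multiple is positive, because $g(Z,T)=-dt(T)<0$ by (H2). Multiplying $t$ by a positive function, we arrange that
$$Z=V\quad\text{on }H.$$

**Lemma 3.** *For small $\varepsilon\in(0,1)$ the following hold.*

*(a) On the compact set $K=\{t\le\varepsilon\}$ we have $dt(T)>0$ and $g(Z,Z)=-ht$, with $h$ smooth and positive.*

*(b) For $0<\delta\le\varepsilon$, the level set $S_\delta=\{t=\delta\}$ is a spacelike Cauchy hypersurface of $X^\circ$.*

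*Proof.* (a) Since $g(Z,Z)$ vanishes on $H$, it equals $-ht$ for a smooth function $h$. Since $Z$ is a gradient, on $H$ we have
$$\kappa V=\nabla_ZZ=\tfrac12\operatorname{grad}g(Z,Z)=\tfrac12hV .$$
Thus $h|_H=2\kappa$ has no zeros. Choose $\varepsilon$ so small that $h\ne0$ and $dt(T)>0$ on $K$.

Suppose that $h<0$ somewhere on $K$. Then for some $\delta\in(0,\varepsilon]$, the set $S_\delta\cap\{h<0\}$ is a non-empty compact hypersurface without boundary in $X^\circ$, with spacelike normal $Z$. The orthogonal projection of $T$ onto this hypersurface is a timelike tangent field. Its integral curves contradict (F2). Hence $h>0$ on $K$.

(b) By (a), $Z$ is future-directed timelike along $S=S_\delta$. So $S$ is spacelike, and $t$ is strictly increasing wherever a future-directed causal curve meets $S$. Such a curve therefore meets $S$ at most once, that is, $S$ is acausal.

Apply (F3) in the spacetime $X^\circ$. Cover the compact set $S$ by finitely many sets $I^+(q_i)$. A point $p\in H^+(S)$ would yield a past-inextendible null geodesic in the compact set $\bigcup_i J^+(q_i)\cap J^-(p)$, contrary to (F2). So $H^+(S)=\emptyset$, and likewise $H^-(S)=\emptyset$. Hence $D(S)$ is open and closed in the connected manifold $X^\circ$, and $D(S)=X^\circ$. ∎

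## 3. The estimate

We regard complex bundles as real ones. Give $F$ a positive definite fibre metric $\langle\cdot,\cdot\rangle$ and a compatible connection $\nabla$. This is no restriction, since neither flatness nor the notion of a wave operator depends on the connection. We measure tensors with the Riemannian metric $g+2T^\flat\otimes T^\flat$.

For flat $u$ and $\lambda\geq0$, define the finite quantity
$$\|u\|_{k,\lambda}^2=\sum_{i=0}^k\int_K t^{-\lambda}\,|\nabla^iu|^2\,d\mathrm{vol}_g .$$
Since $K$ is compact, other choices of fibre metric and connection give equivalent norms on sections over $K$.

**Proposition 4.** *For every $k\ge0$ and every wave operator $P$ on any vector bundle over $X$, there are $\lambda,C>0$ such that*
$$\|u\|_{k+1,\lambda}\le C\,\|Pu\|_{k,\lambda}\qquad\text{for all flat }u .$$

*Proof.* **The case $k=0$.** Consider the usual energy–momentum tensor, current and energy density:
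$$Q_{ab}=\langle\nabla_au,\nabla_bu\rangle-\tfrac12g_{ab}\big(\langle\nabla^cu,\nabla_cu\rangle+|u|^2\big),$$
$$J^a=-Q^{ab}T_b,\qquad e=Q(T,T)=\tfrac12\big(|u|^2+|\nabla u|^2\big).$$
If $R_{ab}$ denotes the curvature of $F$, then
$$\nabla^aQ_{ab}=\langle\nabla^a\nabla_au-u,\nabla_bu\rangle+\langle\nabla^au,R_{ab}u\rangle .$$
Moreover, $\nabla^a\nabla_au$ equals $-Pu$ plus terms linear in $u$ and $\nabla u$. All coefficients, as well as $T$ and $\nabla T$, are bounded on $K$. Hence
$$\operatorname{div}J\le C_0\big(e+|Pu|^2\big)\quad\text{on }K, \tag{1}$$
with $C_0$ independent of $u$.

Next we bound $dt(J)=Q(T,Z)$ from below. At a point of $K$, write $Z=aT+bE$, where $E$ is a unit vector orthogonal to $T$ and $b\ge0$. By Lemma 3(a),
$$a=dt(T)>0,\qquad a^2-b^2=ht\geq 0,\qquad\text{so}\qquad a-b\ge \frac{ht}{2a}.$$
Since $|\langle\nabla_Tu,\nabla_Eu\rangle|\le e$, we obtain
$$dt(J)=a\,e+b\,\langle\nabla_Tu,\nabla_Eu\rangle\ \ge\ (a-b)\,e\ \ge\ c\,t\,e, \tag{2}$$
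where $c=\min_K h/(2a)>0$.

Because $u$ is flat, the vector field $t^{-\lambda}J$ is smooth on $K$ and vanishes on $H$. Its outward flux through the rest of the boundary, $S_\varepsilon$, is non-negative by (2). The divergence theorem, together with (1) and (2), gives
$$0\le\int_K\operatorname{div}(t^{-\lambda}J)=\int_Kt^{-\lambda}\Big(\operatorname{div}J-\frac\lambda t\,dt(J)\Big)\le\int_Kt^{-\lambda}\Big(C_0|Pu|^2-(c\lambda-C_0)\,e\Big).$$
For $\lambda=(C_0+2)/c$ this says that $\|u\|_{1,\lambda}^2\le C_0\|Pu\|_{0,\lambda}^2$.

**From $k$ to $k+1$.** Put
$$F'=F\oplus(T^*X\otimes F),\qquad Lu=(u,\nabla u),$$
and let $\Box'$ be any wave operator on $F'$. The principal symbols of $P$ and $\Box'$ are multiplication by the same scalar. So the third-order parts of $LP$ and $\Box'L$ agree, and
$$LPu-\Box'Lu=A_0u+A_1\nabla u+A_2\nabla\nabla u$$
for bundle maps $A_i$ that are smooth on all of $X$. Define
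$$P'(u,\omega)=\Box'(u,\omega)+A_0u+A_1\omega+A_2\nabla\omega .$$
This is a wave operator on $F'$, and $P'L=LP$.

If $u$ is flat, so is $Lu$. The induction hypothesis for $P'$ provides a $\lambda$ such that
$$\|u\|_{k+2,\lambda}\lesssim\|Lu\|_{k+1,\lambda}\lesssim\|P'Lu\|_{k,\lambda}=\|LPu\|_{k,\lambda}\lesssim\|Pu\|_{k+1,\lambda},$$
with constants independent of $u$. ∎

## 4. Proof of Theorem 2

Clearly $P$ maps flat sections to flat sections.

**Injectivity.** Let $u$ be flat with $Pu=0$. Proposition 4 gives $u=0$ on $K$. So $u$ has zero Cauchy data on the Cauchy hypersurface $S_\varepsilon$, and $u=0$ everywhere by (F1).

**Surjectivity.** We first note:

$(*)$ *If $f\in C^\infty(X,F)$ vanishes near $H$, then $f=Pv$ for some $v\in C^\infty(X,F)$ that vanishes near $H$.*

Indeed, choose $\delta\in(0,\varepsilon]$ with $f=0$ on $\{t\le2\delta\}$. By (F1), solve $Pv=f$ on $X^\circ$ with zero Cauchy data on $S_\delta$. Since $S_\delta$ is non-characteristic and $f=0$ near it, the equation forces all derivatives of $v$ to vanish on $S_\delta$. Redefining $v$ to be zero on $\{t\le\delta\}$ therefore gives a smooth solution, which proves $(*)$.

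Now let $f$ be flat. Choose $\chi\in C^\infty(\mathbb R)$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and put $f_j=\chi(jt)f$. Then
$$\|f-f_j\|_{k,\lambda}\to0\quad\text{as }j\to\infty,\qquad\text{for all }k,\lambda. \tag{3}$$
To see this, note that $f-f_j$ is supported in $\{t\le2/j\}$. There the derivatives of $\chi(jt)$ of order at most $k$ are $O(j^k)$, while $t^{-\lambda/2}\nabla^if=O(j^{-k-1})$ for $i\le k$, by flatness.

By $(*)$ there are sections $u_j$, each vanishing near $H$, with $Pu_j=f_j$. Apply Proposition 4 to $u_i-u_j$. By (3), and since $t^{-\lambda}\ge1$ on $K$, the sequence $(u_j)$ is Cauchy in the ordinary Sobolev space of every order on $K$. By Sobolev embedding it converges in $C^\infty(K,F)$. Its limit $u_\infty$ is therefore flat at $H$ and satisfies $Pu_\infty=f$ on $K$.

Finally, let $\zeta$ be a cutoff function that equals $1$ near $H$ and is supported in $\{t<\varepsilon\}$. Then $f-P(\zeta u_\infty)$ vanishes near $H$. By $(*)$ it equals $Pv$ for some $v$ vanishing near $H$. The section $\zeta u_\infty+v$ is flat and solves the equation on $X$. ∎

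## 5. Proof of Theorem 1

We first check the hypotheses of Theorem 2. Reversing time if necessary, let $H=H^-(\Sigma)$. The definition of $D^-(\Sigma)$ and the acausality of $\Sigma$ give
$$I^+(D^-(\Sigma))\cap I^-(\Sigma)\subset D^-(\Sigma).$$
By (F3), $H=\overline{D^-(\Sigma)}\setminus D^-(\Sigma)$ lies in $I^-(\Sigma)$. It follows that $I^+(H)\cap I^-(\Sigma)$ is contained in $D(\Sigma)$, and that $I^-(H)$ is disjoint from $D(\Sigma)$. Flowing the compact null hypersurface $H$ along a timelike field now shows that $X$ is a manifold with boundary $H$ satisfying (H2). Condition (H1) is part of (F3), and (H3) is assumed. So Theorem 2 applies to each component of $X$.

In a collar of $H$, the $k$-th transversal Taylor coefficient of $w^N$ is independent of $N\ge k$. By Borel's lemma there is a $w\in C^\infty(X,F)$ with
$$\nabla^kw|_H=\nabla^kw^N|_H\qquad\text{for all }k\le N .$$
For every $N\geq2$, the section
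$$f-Pw=(f-Pw^N)+P(w^N-w)$$
vanishes on $H$ together with its derivatives of order at most $N-2$. Hence $f-Pw$ is flat.

A section $u$ has the required properties if and only if $u-w$ is flat and $P(u-w)=f-Pw$. By Theorem 2 there is exactly one such $u$. ∎

## 6. Remarks on the hypotheses

**Theorem 2 covers more horizons than Theorem 1.** On $[0,\infty)\times S^1\times S^1$ take
$$g=2\,dt\,dx+t\,dx^2+\beta(x)^2dy^2,$$
with $\beta$ positive and non-constant and with $\partial_t$ future-directed. Here $Z=t\partial_t-\partial_x$ and $g(Z,Z)=-t$. On the interior, $t$ has timelike gradient and is a proper map onto $(0,\infty)$, so its level sets are Cauchy hypersurfaces. Thus (H1)–(H3) hold with $V=-\partial_x$ and $\kappa=\frac12$. The boundary is not totally geodesic, since $g(\nabla_{\partial_y}V,\partial_y)=-\beta\beta'$.

**Condition (H3) cannot be dropped.** It makes the lower bound in (2) linear in $t$, which is exactly what a power weight can compensate. Petersen [P1, §2] gives the example $g=2\,dt\,dx+t^4dx^2$ on $[0,\infty)\times S^1$, where $\kappa=0$. There the flat function $u=e^{-1/t}$ solves the wave equation $-\nabla^a\nabla_au-(2t+1)u=0$.
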